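# Asteroidal Triples Are No Harder Than Triangles

Claude

*Autonomous unpublished manuscript*

## Abstract

Nogler, Totschnig and Vassilevska Williams (2026) recognize asteroidal-triple-free (AT-free) graphs in $\tilde O(n^\omega)$ time. Their algorithm solves a subproblem that is as hard as Boolean matrix multiplication, whereas recognition is only known to be as hard as triangle detection. No tight reduction from the former problem to the latter is known. We close this gap and settle the all-pairs version of the problem.

- AT-free recognition reduces, in randomized $\tilde O(n^2)$ time, to a single instance of triangle detection on $O(n)$ vertices. The two problems therefore have the same randomized complexity, up to polylogarithmic factors and without any hypothesis.
- In deterministic $\tilde O(n^\omega)$ time one can list all pairs of vertices that lie in an asteroidal triple, and count the asteroidal triples through every vertex. The first result answers a question of Nogler et al.

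We also improve their $O(n\log n)$ bound on the number of distinct neighborhood-deleted components of an AT-free graph to the optimal $O(n)$. Finally, we show that robustly finding a dominating pair, a problem posed by Kratsch and Spinrad, is equivalent to triangle detection.

## 1 Introduction

Many graph problems are solved with fast matrix multiplication and are known to be at least as hard as detecting a triangle. Such a pair of bounds is tight only if triangle detection needs $n^{\omega-o(1)}$ time, where $\omega$ is the matrix multiplication exponent. (A recent preprint [O26] proves $\omega\le 9/4$.) Known reductions do not bridge this gap. Through the reduction of [VW18], an $\tilde O(n^2)$-time triangle algorithm would give only $\tilde O(n^{8/3})$ time for Boolean matrix multiplication (BMM). Sheffield, Vassilevska Williams and Xi [SVX26] show that no black-box reduction does better.

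A classical problem in this position is the recognition of AT-free graphs. An *asteroidal triple* (AT) is an independent set of three vertices in which any two are joined by a path avoiding the neighborhood of the third [LB62].

### 1.1 Earlier work

Write $G_x$ for the graph obtained from $G$ by deleting the closed neighborhood of $x$. The connected components of the graphs $G_x$ are the *neighborhood-deleted components* of $G$. Given these, an AT is a triangle in Gallai's knotting graph [G67], a view exploited by Köhler [K04]. Kratsch and Spinrad [KS06] obtained an $O(n^{2.82})$-time recognition algorithm and showed that the problem is as hard as triangle detection.

The best algorithm to date is due to Nogler, Totschnig and Vassilevska Williams [NTV26]. They compute the components in $\tilde O(n^\omega)$ time, prove that an AT-free graph has at most $400\,n\log n$ distinct ones, and run triangle detection on those. They also prove that computing the components of a general graph is BMM-hard. A faster triangle algorithm would therefore not speed up their method.

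> *Is recognizing AT-free graphs as hard as matrix multiplication, or as easy as triangle detection?*

They further ask whether $\tilde O(n^\omega)$ time suffices to decide, for every pair of vertices, if it lies in an AT. Their bound on the number of components does not apply to this problem, since it requires an AT-free input.

### Our Results

We show that recognition is as easy as triangle detection.

**Main Theorem 1.** *There is a randomized $O(n^2\log^3 n)$-time algorithm that maps an $n$-vertex graph $G$ to a graph $H$ with at most $26n$ vertices, with the following guarantees. If $G$ has an AT, then $H$ has a triangle. If $G$ is AT-free, then $H$ is triangle-free with probability at least $1-1/n$.*

This does not lower the exponent $\omega$ today. It shows that recognition inherits every future improvement for triangle detection. The main ingredient is that the BMM-hard step becomes easy on AT-free graphs.

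**Main Theorem 2.** *The neighborhood-deleted components of an AT-free graph can be computed in expected time $O(n^2\log^2 n)$, without matrix multiplication.*

We also need a linear bound on the number of components.

**Theorem 1.1.** *An $n$-vertex AT-free graph has at most $12n$ distinct neighborhood-deleted components.*

A path has $2n-4$ of them, so the order of this bound is optimal.

For arbitrary graphs, we answer the all-pairs question of [NTV26].

**Main Theorem 3.** *There is a deterministic $\tilde O(n^\omega)$-time algorithm that lists all pairs of vertices contained in an AT, and computes the number of ATs containing each vertex.*

The listing problem is BMM-hard, because in the reduction of [NTV26, Section 2.2] the ATs are exactly the triangles of the input.

**Counting for every pair.** The *equality product* of two $n\times n$ integer matrices $A,B$ has entries $|\{k: A[i,k]=B[k,j]\}|$. It can be computed in $\tilde O(n^{(3+\omega)/2})$ time by the method of [M91], and no $\tilde O(n^\omega)$-time algorithm is known (see [SVX26]). It is exactly the obstacle to extending Main Theorem 3 to counts for pairs.

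**Theorem 1.2.** *Let $c\ge2$. The number of ATs containing each pair of vertices can be computed in $\tilde O(n^c)$ time if and only if the equality product can.*

**Robust dominating pairs.** Two vertices form a *dominating pair* if every path between them is a dominating set. Every connected AT-free graph has one, and it can be found in linear time [COS97, COS99]. A *robust* algorithm [RS03] takes any connected graph and either returns a dominating pair or correctly reports that the graph is not AT-free. Kratsch and Spinrad [KS06] asked whether such an algorithm can run in linear time, and [NTV26] repeats the question.

**Theorem 1.3.** *A robust linear-time algorithm would give an $O(n^2)$-time algorithm for triangle detection. Moreover, for every $c\ge 2$, if one of triangle detection, AT-free recognition and robust dominating pair has a bounded-error $\tilde O(n^c)$-time algorithm, then all three do.*

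## 2 Overview

For a component $D$, let $P(D)$ be the set of vertices $x$ such that $D$ is a component of $G_x$. Let $C_x(r)$ be the component of $G_x$ containing $r$.

### 2.1 Recognition in Triangle Detection Time

Our plan resembles the one used for comparability graphs [MS99]. We compute a structure quickly under the promise that the input is in the class, and then verify it.

Fix a root $r$ in an AT-free graph. Once the components of $G_r$ are known, the sets $C_x(r)$ can be found in order of increasing size, in $O(n)$ time each. We call this a *sweep*. One sweep per root would take cubic time in total, but a sweep also tells $x$ every component that $G_x$ shares with $G_r$. By Mantel's theorem, a random root in the unexplored part of $G_x$ removes at least a quarter of that part in expectation. So each $x$ takes part in only logarithmically many sweeps.

On a general graph, a sweep may output a set that is too small. We show that this is the only error we need to test for. Since there are $O(n)$ distinct sets, one triangle instance tests them all.

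### 2.2 All Pairs in Matrix Multiplication Time

A general graph can have far more than $O(n)$ components. We show that fewer than $2n$ of them suffice to witness every pair that lies in an AT, and that their sets $P(D)$ form a laminar family. We then count witnesses by inclusion–exclusion. The correction terms are sums over components shared by two non-adjacent vertices. Such a component is identified by its smallest vertex, up to two exceptions per pair, so each sum is an ordinary matrix product.

### Open Problems

- Can the reduction in Main Theorem 1 be made deterministic?
- Main Theorem 3 uses integer matrix products. Does the listing problem reduce to BMM alone?
- Can the constant $12$ in Theorem 1.1 be replaced by $2$?

## 3 Preliminaries

**Graph notation.** Graphs are simple and undirected, have vertex set $V=\{1,\dots,n\}$, and are stored as adjacency matrices. Non-adjacent vertices are understood to be distinct. For a set $D$, $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$. A vertex $v$ is *complete to* $S$ if $S\subseteq N(v)$.

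We identify $G_x$ and its components with their vertex sets. Let $\mathcal C_x$ be the set of components of $G_x$, and let $\mathcal C=\bigcup_x\mathcal C_x$. For $D\in\mathcal C$,

$$x\in P(D)\iff x\notin D\ \text{ and }\ N(D)\subseteq N(x).\tag{1}$$

If $d\in D\in\mathcal C_x$, then $N(d)\cap N(x)\subseteq N(D)$. We call $D\in\mathcal C$ a *module* if every vertex of $D$ is complete to $N(D)$.

In an independent triple $\{x,y,z\}$, the vertex $x$ *separates* if $C_x(y)\ne C_x(z)$. The triple is an AT exactly when none of its vertices separates. A family of sets is *laminar* if any two members are nested or disjoint. A laminar family of nonempty subsets of $V$ has fewer than $2n$ members.

**Components and fingerprints.** As in [NTV26], $\tilde O(n^\omega)$ means the time for polylogarithmically many $n\times n$ matrix products with polynomially bounded integer entries. We use two results from that paper.

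- All families $\mathcal C_x$ can be computed deterministically in $\tilde O(n^\omega)$ time.
- Given $n$ partitions of $V$, one can compute in deterministic $O(n^2\log n)$ time integer *fingerprints* of their parts, such that two parts have equal fingerprints exactly when they are equal as sets.

**Basic facts.** The next three statements are essentially in [NTV26, Section 4.2], and similar containments appear in [BKKM99]. We prove the forms we need.

**Lemma 3.1.** *Let $x,y$ be non-adjacent and let $F\in\mathcal C_x$ with $y\notin F$. Then exactly one of $y\in P(F)$ and $F\subseteq C_y(x)$ holds.*

*Proof.* The set $F$ is connected and avoids $N[y]$. If $N(F)\subseteq N(y)$, then $F$ is a component of $G_y$ that does not contain $x$. Otherwise, a vertex of $N(F)\setminus N(y)$ joins $F$ to $x$ in $G_y$. ∎

**Corollary 3.2.**

1. *If $x$ separates in $\{x,y,z\}$, then $C_x(y)\subseteq C_z(y)$.*
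2. *Both $x$ and $y$ separate in $\{x,y,z\}$ if and only if $C_x(z)=C_y(z)$.*
3. *If $G$ is AT-free and $d_1,d_2,d_3$ lie in distinct components $D_1,D_2,D_3$ of $G_x$, then $d_i\in P(D_j)$ for some $i\ne j$.*

*Proof.* In part 1, $C_x(y)$ is a connected subset of $G_z$. In part 2, one direction is part 1 applied twice. For the other, a set equal to both $C_x(z)$ and $C_y(z)$ contains neither $x$ nor $y$. If part 3 failed, Lemma 3.1 would give $D_j\subseteq C_{d_i}(x)$ for all $i\neq j$, so $\{d_1,d_2,d_3\}$ would be an AT. ∎

**Lemma 3.3.** *Let $\{x,y,z\}$ be an AT and let $D=C_z(x)$. Then neither $x$ nor $y$ is complete to $N(D)$. For every $z'\in P(D)$, the triple $\{x,y,z'\}$ is an AT with the same three components $C_x(y)$, $C_y(x)$ and $D$.*

*Proof.* An $x$–$z$ path in $G_y$ leaves $D$ through some $s\in N(D)\setminus N[y]$. So $y$ is not complete to $N(D)$. The vertex $z'$ is adjacent to $s$ and lies outside $N[y]$, so $z'\in C_y(x)$. The same holds with $x$ and $y$ exchanged. Finally, $x,y\in D=C_{z'}(x)$. ∎

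**Lemma 3.4.** *Let $D,F\in\mathcal C_z$ be distinct. If some $d\in D\cap P(F)$ is not complete to $N(D)$, then $P(D)\subsetneq P(F)$.*

*Proof.* We have $N(F)\subseteq N(d)\cap N(z)\subsetneq N(D)$. Take $s\in N(D)\setminus N(F)$. As $s\in N(z)$, it lies outside $F$, and it has no neighbor in $F$. Every $p\in P(D)$ is adjacent to $s$, so $p\notin F$, and then $p\in P(F)$ by (1). The inclusion is strict because $d\notin P(D)$. ∎

## 4 Proofs

### 4.1 AT-free Graphs Have Linearly Many Components

Knill [K94, Section 3.8] proved the following lemma with the bound $4n$, which would give $10n$ in Theorem 1.1. We include a short proof of a weaker bound.

**Lemma 4.1.** *Let $\mathcal F$ be a family of nonempty subsets of an $n$-element set, in which no three pairwise incomparable members have a common element. Then $|\mathcal F|\le 5n$.*

*Proof.* Let $\mathcal F^x=\{A\in\mathcal F: x\notin A,\ A\cup\{x\}\in\mathcal F\}$. Deleting $x$ from every member preserves the hypothesis and loses at most $|\mathcal F^x|+1$ nonempty sets. By induction on $n$, it suffices to find $x$ with $|\mathcal F^x|\le4$.

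By the hypothesis at $x$, the family $\mathcal F^x$ has no three pairwise incomparable members. Call $(A,B)$ a *ladder at $x$* if $A,B\in\mathcal F^x$, $A\subsetneq B$ and $|A|\ge2$. If there is no ladder at $x$, then $\mathcal F^x$ has at most two singletons and at most two larger sets, and we are done.

Otherwise, choose $x$ and a ladder $(A,B)$ at $x$ with $|B|$ minimum, and let $y\in A$. The sets $B$ and $A\cup\{x\}$ are incomparable, contain $A$, and have size at most $|B|$. So every member of $\mathcal F$ that meets $A$ is comparable with one of them.

Let $C\in\mathcal F^y$. If $C\cup\{y\}$ is contained in one of the two sets, then $|C|<|B|$. If not, then $C\cup\{y\}\supseteq A$, so $C$ meets $A$ and is itself comparable with one of the two sets. Since $y\notin C$, it is a proper subset, and again $|C|<|B|$. By minimality, there is no ladder at $y$. ∎

*Proof of Theorem 1.1.* We first show that the modules in $\mathcal C$ form a laminar family. Suppose that modules $D,D'$ intersect and neither contains the other. By connectivity, some vertex of $D\setminus D'$ lies in $N(D')$, so it is complete to $D'$. Hence $D'\subseteq D\cup N(D)$.

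A vertex $z\in P(D)$ therefore lies outside $D'$. It is adjacent to the vertices of $D'\setminus D$ and to no vertex of $D'\cap D$. This contradicts that $D'$ is a module. So there are fewer than $2n$ modules.

Now let $D_1,D_2,D_3$ be distinct non-modules whose sets $P(D_i)$ have a common vertex. Choose $d_i\in D_i$ not complete to $N(D_i)$. By Corollary 3.2(3) and Lemma 3.4, $P(D_i)\subsetneq P(D_j)$ for some $i\ne j$. Thus no set equals $P(D)$ for three non-modules $D$, and the distinct sets $P(D)$ satisfy Lemma 4.1. So there are at most $10n$ non-modules. ∎

### 4.2 Components of AT-free Graphs in Nearly Quadratic Time

We begin with the lemma behind the sweep. Fix a vertex $r$. For $x\in G_r$, define $\sigma(x)=|C_x(r)|$, $Y_x=C_r(x)\setminus N[x]$, and

$$B_x=(N[r]\setminus N[x])\ \cup\ \bigcup\{F\in\mathcal C_r: x\notin F,\ N(F)\not\subseteq N(x)\}.$$

By Lemma 3.1, $B_x=C_x(r)\setminus C_r(x)$ in every graph. Let $U_x(s)=B_x\cup\{y\in Y_x:\sigma(y)<s\}$.

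**Lemma 4.2.** *If $G$ is AT-free, then $U_x(\sigma(x))=C_x(r)$, and $\sigma(x)$ is the least $s\ge1$ with $|U_x(s)|\le s$.*

*Proof.* For $y\in Y_x$, the triple $\{r,x,y\}$ is independent and $r$ does not separate. If $y\notin C_x(r)$, then $x$ separates, so $C_x(r)\subseteq C_y(r)$. If $y\in C_x(r)$, then $y$ must separate, so $C_y(r)\subseteq C_x(r)\setminus\{y\}$. Hence, for $y\in Y_x$,

$$y\in C_x(r)\iff \sigma(y)<\sigma(x).\tag{2}$$

This proves the first statement.

Let $s<\sigma(x)$ and $U=U_x(s)\subseteq C_x(r)$. We must show $|U|>s$, which is clear if $U=C_x(r)$. Otherwise, as $r\in U$, some $y\in C_x(r)\setminus U$ has a neighbor in $U$. Choose such a $y$ with $\sigma(y)$ minimum. Then $y\in Y_x$, $\sigma(y)\ge s$, and $C_y(r)\subseteq C_x(r)$.

Suppose that $C_y(r)\not\subseteq U$. Since $C_y(r)$ is connected and contains $r$, some $y'\in C_y(r)\setminus U$ has a neighbor in $U$. As $y'\notin B_x$, we have $y'\in C_r(x)=C_r(y)$, so $y'\in Y_y$. Then (2) gives $\sigma(y')<\sigma(y)$, contrary to the choice of $y$.

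Thus $C_y(r)\subseteq U$. The neighbor of $y$ in $U$ is not in $C_y(r)$, so $|U|>\sigma(y)\ge s$. ∎

To compute $B_x$ we use a small data structure. Its chain partition is the width-two case of Felsner's on-line strategy [F97].

**Lemma 4.3.** *Given $k\le n$ subsets of $V$, in $O(n(k+1))$ time one can either find three pairwise incomparable ones, or build a structure that lists, for any $S\subseteq V$, the given sets contained in $S$ in $O(n)$ time.*

*Proof.* Insert the sets into three chains in order of nondecreasing size. We maintain that chain 2 or chain 3 is empty, or their last sets are incomparable. A new set *fits* a chain if the chain is empty or the new set contains its last set. Otherwise it is incomparable with that last set.

If the new set fits chain 1, append it there. If not, and it fits chain 2 or 3, name that chain 3, append the set, and swap the names of chains 1 and 2. This preserves the invariant. If it fits no chain, we have three pairwise incomparable sets.

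For each chain and each $v\in V$, store the first position whose set contains $v$. In a query, the minimum of these positions over $v\notin S$ is the first set of the chain that is not contained in $S$. ∎

*Proof of Main Theorem 2.* We describe the algorithm for an arbitrary graph, since we will reuse it in Section 4.3. For every $x$ it *records* disjoint subsets of $G_x$, stored with their sizes and an array of labels. Let $W_x$ be the set of vertices of $G_x$ not yet in a set recorded at $x$. To *complete* $x$ is to record at $x$ the components of $G[W_x]$. This takes $O(n+|W_x|^2)$ time.

**Our algorithm.** We run $n$ rounds and then complete every vertex. Each round picks a root $r\in V$ uniformly and independently, and does the following.

(i) Complete $r$, and let $X=\{x:r\in W_x\}$.

(ii) Call a set $F$ recorded at $r$ *relevant to* $x\in X$ if $x\notin F$ and $F\subseteq W_x$. Let $\mathcal R$ be the family of sets relevant to some $x\in X$. Compute $N(F)$ for all $F\in\mathcal R$ and apply Lemma 4.3 to these neighborhoods. For each $x\in X$:

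- record at $x$ every set $F$ relevant to $x$ with $N(F)\subseteq N(x)$;
- let $U_x$ be the union of $N[r]\setminus N[x]$ and the other sets relevant to $x$.

(iii) Each $y\in G_r\setminus X$ already has a recorded set containing $r$. The size of this set is the time at which $y$ is *released*. For $s=1,\dots,n$:

- Release at time $s$ every unreleased $x\in X$ with $|U_x|\le s$, and record $U_x$ at $x$. We call this a *swept* set.
- Then, for every $y$ released at time $s$ and every unreleased $x\in X$, add $y$ to $U_x$ if $y\notin N[x]$ and $x,y$ lie in the same set recorded at $r$.

We abort if Lemma 4.3 finds three incomparable sets, or if a swept set overlaps a set already recorded at the same vertex.

**Correctness.** Let $G$ be AT-free. We show by induction over the rounds that we never abort and that every set recorded at $x$ belongs to $\mathcal C_x$. In particular, $W_x$ is a union of components of $G_x$, so completing a vertex is correct.

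In Corollary 3.2(3), the conclusion $d_i\in P(D_j)$ implies $N(D_j)\subseteq N(D_i)$. Therefore

$$\text{no three members of }\mathcal C_r\text{ have pairwise incomparable neighborhoods,}\tag{3}$$

and Lemma 4.3 succeeds. The sets recorded in Step (ii) are components by (1).

For $x\in X$ we have $C_x(r)\subseteq W_x$. So every component in the definition of $B_x$ is relevant to $x$, and $U_x$ starts as $B_x$. By Lemma 4.2 and induction on $s$, we have $U_x=U_x(s)$ at the start of step $s$ while $x$ is unreleased. Hence $x$ is released at time $\sigma(x)$, with $U_x=C_x(r)$.

We also note the following consequence of Steps (ii) and (iii).

$$\text{For }x\in X,\text{ a component }D\subseteq W_x\text{ is recorded at }x\text{ in this round iff }r\in D\cup P(D).\tag{4}$$

**Runtime.** Let $w=\max_x|W_x|$ at the start of a round. In the next claim, the sets $W_x$ are also taken at the start of the round.

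**Claim 4.4.** $\sum_{F\in\mathcal R}|F|\le 8w$.

*Proof.* Every member of $\mathcal R$ has size at most $w$. By (3), there are at most two inclusion-minimal sets among their neighborhoods. So it suffices to fix $F\in\mathcal R$ and show that the sets $F'\in\mathcal R$ with $N(F')\supseteq N(F)$ have total size at most $4w$. Let $F$ be relevant to $x$.

At most one such $F'$ contains $x$. At most two contain a vertex that is not complete to $N(F)$, since three such vertices would violate Corollary 3.2(3). We show that every other $F'$ lies in $W_x$.

Suppose it does not. Then $F'\not\subseteq C_x(r)$, so by Lemma 3.1 it is a component of $G_x$, and it was recorded at $x$ earlier. As $N(F)\subseteq N(F')\subseteq N(x)$, we also have $F\in\mathcal C_x$.

The vertex $x$ has never been completed. So by (4), $F'$ was recorded in a round with root $r'\in F'\cup P(F')$. In both cases $r'$ is complete to $N(F)$, so $r'\in F\cup P(F)$. By (4), $F$ was recorded at $x$ by the end of that round. This contradicts $F\subseteq W_x$. ∎

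Computing the sets $N(F)$ and the data structure thus takes $O(n(w+1))$ time, as does Step (i). The remaining work is $O(n)$ for each $x\in X$, plus $O(n)$. Since $\mathbb E|X|=\sum_x|W_x|/n\le w$, a round takes expected time $O(n(w+1))$, conditioned on the earlier rounds.

**Claim 4.5.** *After $i$ rounds, $\Pr[|W_x|>t]\le n\,e^{-it/(4n)}$ for every $x$ and every $t\geq0$.*

*Proof.* Let $W=W_x$ at the start of a round. For $a,b\in W$, say that $a$ *kills* $b$ if $a\in C_x(b)\cup P(C_x(b))$. By (4), if the root is $a$, then every vertex killed by $a$ leaves $W_x$.

Among any three vertices of $W$, one kills another. This is immediate if two share a component, and otherwise it is Corollary 3.2(3). By Mantel's theorem, used similarly in [NTV26], at most $|W|^2/4$ pairs have neither vertex killing the other. Every vertex kills itself, so at least $|W|+\binom{|W|}2-|W|^2/4\ge|W|^2/4$ ordered pairs are kills.

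Let $Z_i=|W_x|$ after $i$ rounds. Given the first $i$ rounds, the expectation of $Z_{i+1}$ is at most $Z_i-Z_i^2/(4n)$. Since $Z_i$ is nonincreasing,

$$\mathbb E[Z_{i+1}\mathbf 1_{Z_{i+1}>t}]\le e^{-t/(4n)}\,\mathbb E[Z_i\mathbf 1_{Z_i>t}].$$

The claim follows from $Z_0\le n$ and $\Pr[Z_i>t]\le\mathbb E[Z_i\mathbf 1_{Z_i>t}]$. ∎

Take $t=16n\ln n/i$ and a union bound over $x$. After $i\ge 1$ rounds this gives $\mathbb E[w]=O(n\log n/i)$. The rounds therefore take expected time $O(n^2\log^2n)$ in total. The final completions take time $O(n^2(w+1))$, which is $O(n^2\log n)$ in expectation. ∎

### 4.3 Recognizing AT-free Graphs in Triangle Detection Time

On a general graph, the algorithm above may record wrong sets. Call a set $U$ recorded at $x$ *closed* if it has no neighbor in $G_x\setminus U$.

**Lemma 4.6.** *Suppose that the algorithm finishes on an arbitrary graph without aborting, and that every swept set is closed. Then, for every $x$, the sets recorded at $x$ are the components of $G_x$.*

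*Proof.* We use induction over the rounds. Completions and Step (ii) are correct as before, and each $U_x$ starts as $B_x\subseteq C_x(r)$.

A swept set at $x$ is closed and contains $r$, so it contains $C_x(r)$. Consequently, every $y\in G_r$ is released at a time that is at least $|C_y(r)|$.

It remains to show that $U_x\subseteq C_x(r)$ throughout. Suppose this holds at the start of step $s$, and that $y$ is added to $U_x$ in this step. Since $x$ was not released,

$$|C_x(r)|>s\ge|C_y(r)|.$$

If $y\notin C_x(r)$, then Corollary 3.2(1) gives $C_x(r)\subseteq C_y(r)$, a contradiction. ∎

*Proof of Main Theorem 1.*

**Our algorithm.**

(i) Run the algorithm of Section 4.2, charging $n$ steps for each swept set. Stop it after twice the bound on its expected time for AT-free graphs. Repeat up to $\lceil\log_2 n\rceil$ times, until a run finishes. If a run aborts or none finishes, output a triangle.

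(ii) Use fingerprints to find the family $\mathcal D$ of distinct recorded sets. If $|\mathcal D|>12n$, output a triangle. For each $D\in\mathcal D$, fix a vertex $\rho(D)$ at which $D$ is recorded.

(iii) Let $O_D$ be the union of the sets $G_x\setminus D$ over all $x$ at which $D$ was recorded as a swept set. Build a tripartite graph $H_1$ on $\mathcal D$ and two copies $V',V''$ of $V$. Join $D$ to $u'$ if $u\in D$, join $D$ to $v''$ if $v\in O_D$, and join $u'$ to $v''$ if $uv\in E$.

(iv) As in [NTV26], build a graph $H_2$ on $\mathcal D$ by joining $D$ and $F$ when $\rho(D)\in F$ and $\rho(F)\in D$. Output the disjoint union $H$ of $H_1$ and $H_2$.

**Correctness.** The graph $H_1$ is triangle-free exactly when all swept sets are closed.

If the recorded sets are the true components, then $H_2$ has a triangle exactly when $G$ has an AT. Indeed, the three representatives of a triangle form an AT. Conversely, by Lemma 3.3 we can replace the vertices of an AT, one at a time, by the representatives of its three components. These components then form a triangle.

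If $G$ is AT-free, then some run finishes with probability at least $1-1/n$, by Markov's inequality. Its output is correct and $|\mathcal D|\le12n$ by Theorem 1.1, so $H$ is triangle-free.

If $G$ has an AT, we may assume that we reach Step (iv) and that $H_1$ is triangle-free. Then Lemma 4.6 applies, and $H_2$ has a triangle.

**Runtime.** Step (i) takes $O(n^2\log^3n)$ time. Computing the sets $O_D$ takes $O(n)$ time per swept set, which has been charged. The rest takes $O(n^2\log n)$ time. The graph $H$ has at most $14n+12n$ vertices. ∎

### 4.4 All Pairs in Matrix Multiplication Time

In this subsection $G$ is arbitrary. We assume that its components, their fingerprints and the sets $P(D)$ have been computed. Note that $\sum_{D\in\mathcal C}|D|\cdot|P(D)|\le n^2$.

**Lemma 4.7.** *In $O(n^2\log n)$ time one can find a family $\mathcal E\subseteq\mathcal C$ with $|\mathcal E|<2n$ and the following property. Every pair $x,y$ that lies in an AT lies in an AT $\{x,y,z\}$ with $C_z(x)\in\mathcal E$.*

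*Proof.* Call a non-module $D$ *uncrossed* if, for every other non-module $F$ with $P(F)\cap P(D)\neq\emptyset$, one of $P(D),P(F)$ strictly contains the other.

Given $x,y$, choose an AT $\{x,y,z\}$ with $D=C_z(x)$ as large as possible. By Lemma 3.3, $D$ is not a module. We claim that it is uncrossed. Let $F\ne D$ be a non-module with $P(F)\cap P(D)\ne\emptyset$. By Lemma 3.3, we may assume that $z$ lies in this intersection.

- If $x$ or $y$ lies in $P(F)$, then Lemmas 3.3 and 3.4 give $P(D)\subsetneq P(F)$.
- Otherwise, Lemma 3.1 gives $F\subseteq C_x(z)=C_x(y)$ and $F\subseteq C_y(z)=C_y(x)$. Take $f\in F$ not complete to $N(F)$. By Corollary 3.2(1), $D\subseteq C_f(x)$, so $\{x,y,f\}$ is an AT. By maximality $C_f(x)=D$, that is, $f\in P(D)$. Lemma 3.4 gives $P(F)\subsetneq P(D)$.

So it suffices to find a small family containing all uncrossed components.

First we discard the modules. For $z\in P(D)$, the set $D$ is a module exactly when $C_d(z)$ is the same for all $d\in D$. If $D$ is a module, each $C_d(z)$ is the component of $G-N(D)$ containing $z$. If instead some $s\in N(D)$ is adjacent to $d'\in D$ but not to $d\in D$, then $s\in C_d(z)\setminus C_{d'}(z)$. With fingerprints, this test takes $O(|D|)$ time.

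Now process the non-modules in order of nonincreasing $|P(D)|$. Label each vertex with the last accepted set $P(F)$ containing it, or with a blank. Accept $D$ into $\mathcal E$ if all vertices of $P(D)$ have the same label and this label is not the set $P(D)$. This takes $O(|P(D)|)$ time.

By induction, the accepted sets $P(D)$ are distinct and laminar, so $|\mathcal E|<2n$. If $D$ is uncrossed, every earlier accepted set that meets $P(D)$ strictly contains it, so $D$ is accepted. ∎

**Lemma 4.8.** *Each of the following tasks takes one $n\times n$ integer matrix product and $O(n^2)$ further operations.*

1. *Given integers $u(x,F)$ for $F\in\mathcal C_x$, compute $\sum_{F\in\mathcal C_x\cap\mathcal C_y}u(x,F)$ for all non-adjacent $x,y$.*
2. *Given integers $u(x,y)$ for non-adjacent $x,y$, compute $\sum_{y\in P(F)\cap G_x}u(x,y)$ for all $x$ and all $F\in\mathcal C_x$.*

*Proof.* Let $M[x,v]=1$ if $v$ is the smallest vertex of a component of $G_x$, and $M[x,v]=0$ otherwise. For non-adjacent $x,y$, let $K_{xy}=\{\min C_x(y),\min C_y(x)\}$. For $F\in\mathcal C_x$ and $v=\min F$, we claim that

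$$F\in\mathcal C_y\iff M[y,v]=1\ \text{ and }\ v\notin K_{xy}.$$

A shared component differs from both $C_x(y)$ and $C_y(x)$, which gives the forward direction. Conversely, $v\notin K_{xy}$ gives $y\notin F$. Also, $v$ is the minimum of a component of $G_y$ other than $C_y(x)$, so $F\not\subseteq C_y(x)$. Lemma 3.1 then gives $F\in\mathcal C_y$.

For task 1, set $U[x,\min F]=u(x,F)$, with zeros elsewhere. Compute $UM^{\top}$, and subtract from entry $(x,y)$ the at most two terms indexed by $K_{xy}$.

For task 2, set $U[x,y]=u(x,y)$, with zeros elsewhere, and compute $UM$. For all non-adjacent $x,y$ and all $v\in K_{xy}$, subtract $u(x,y)M[y,v]$ from entry $(x,v)$. The answer for $(x,F)$ is then in entry $(x,\min F)$. ∎

Let $\lambda(z,v)\in\{0,1\}$, defined for $v\in G_z$, be weights that are constant on each component of $G_z$. For non-adjacent $x,y$, define

$$T_\lambda(x,y)=\sum_{z:\ C_z(x)=C_z(y)}\lambda(z,x),\qquad A_\lambda(x,y)=\sum_{z:\ \{x,y,z\}\text{ is an AT}}\lambda(z,x).$$

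Here and below, $z$ ranges over $G_x\cap G_y$.

**Lemma 4.9.** *All differences $T_\lambda(x,y)-A_\lambda(x,y)$ can be computed with two integer matrix products and $O(n^2\log n)$ further time.*

*Proof.* Let $s_x,s_y,s_z\in\{0,1\}$ indicate which vertices of $\{x,y,z\}$ separate. Then

$$T_\lambda(x,y)-A_\lambda(x,y)=\sum_z\lambda(z,x)(1-s_z)(s_x+s_y-s_xs_y).$$

When $s_z=0$ we have $\lambda(z,x)=\lambda(z,y)$. So the right side equals $\alpha(x,y)+\alpha(y,x)-\beta(x,y)$, where

$$\alpha(x,y)=\sum_z\lambda(z,x)(s_x-s_xs_z),\qquad \beta(x,y)=\sum_z\lambda(z,x)(s_xs_y-s_xs_ys_z).$$

Corollary 3.2(2) identifies the four sums.

- We have $s_x=1$ iff $z\in G_x\setminus C_x(y)$. For each $x$, we compute the total weight of each component of $G_x$ and subtract.
- We have $s_xs_z=1$ iff $z\in P(C_x(y))\cap G_x$. This is task 2 of Lemma 4.8, with $u(x,z)=\lambda(z,x)$.
- We have $s_xs_y=1$ iff $z$ lies in a member of $\mathcal C_x\cap\mathcal C_y$. This is task 1, with $u(x,F)=\sum_{z\in F}\lambda(z,x)$.
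- We have $s_xs_ys_z=1$ iff $z\in G_x\setminus C_x(y)$ and $C_z(x)=C_y(x)$. For each $x$, we group the vertices $z\in G_x$ by the fingerprint of $C_z(x)$, and refine the groups by $C_x(z)$. The sum is the weight of the group of $y$ minus the weight of its refined group. ∎

*Proof of Main Theorem 3.* For each $D\in\mathcal E$, fix $\rho(D)\in P(D)$. Set $\lambda(z,v)=1$ exactly when $C_z(v)\in\mathcal E$ and $z=\rho(C_z(v))$.

Then $T_\lambda(x,y)$ is the number of members of $\mathcal E$ containing both $x$ and $y$. This is an entry of $JJ^{\top}$, where $J$ is the $n\times|\mathcal E|$ incidence matrix of $\mathcal E$. Lemma 4.9 now gives $A_\lambda$. By Lemmas 4.7 and 3.3, the pair $x,y$ lies in an AT if and only if $A_\lambda(x,y)>0$.

For counting, take $\lambda\equiv1$. The number of ATs containing $x$ is $\frac12\sum_{y\in G_x}A_1(x,y)$. By Lemma 4.9, it suffices to compute

$$\sum_{y\in G_x}T_1(x,y)=\sum_{z\in G_x}|C_z(x)\setminus N[x]|=\sum_{z\in G_x}\big(|C_z(x)|-|N[x]\setminus N[z]|\big).$$

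One matrix product gives all the values $|N[x]\setminus N[z]|$. ∎

### 4.5 Lower Bounds

*Proof of Theorem 1.2.* Suppose first that the equality product takes $\tilde O(n^c)$ time. It simulates $0/1$ matrix products, and hence integer products bit by bit. So we can compute the components and apply Lemma 4.9 in $\tilde O(n^c)$ time.

Form the table of fingerprints of $C_z(x)$, with rows $x$ and columns $z$, using distinct dummy values when $x\in N[z]$. Its equality product with its transpose gives $T_1$, and hence $A_1$.

For the converse we use the Beneš network (see [L92, Section 3.2]). For $N$ a power of two, this graph has $N$ inputs, $N$ outputs and size $O(N\log N)$. Every bijection from inputs to outputs is realized by vertex-disjoint paths, which can be found in $O(N\log N)$ time.

Take $2n\le N<4n$, and name $2n$ of the inputs $a_1,\dots,a_n,b_1,\dots,b_n$. Join consecutive outputs by edges, and then subdivide every edge of the graph.

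For each $k$, give $a_i$ the value $A[i,k]$ and $b_j$ the value $B[k,j]$. Route these inputs to consecutive outputs in sorted order. Let $S_k$ consist of the routing paths and the subdivision vertices between consecutive outputs of equal value. Then $a_i$ and $b_j$ are connected in the subgraph induced by $S_k$ exactly when $A[i,k]=B[k,j]$.

Add a clique $z_1,\dots,z_n$, and join $z_k$ to all network vertices outside $S_k$. Add a vertex $h_a$ adjacent to all $a_i$ and all $z_k$, and a vertex $h_b$ adjacent to all $b_j$ and all $z_k$. Now $G_{z_k}$ is induced by $S_k$. The path $a_ih_az_k$ avoids $N[b_j]$, and the path $b_jh_bz_k$ avoids $N[a_i]$. So $\{a_i,b_j,z_k\}$ is an AT exactly when $A[i,k]=B[k,j]$.

Finally, form a second graph by adding an adjacent twin of each $z_k$. This does not change which triples of old vertices are ATs. The number of ATs containing $a_i$ and $b_j$ therefore grows by exactly entry $(i,j)$ of the equality product. Both graphs have $O(n\log n)$ vertices. ∎

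The next construction is of the same three-clique type as the triangle reduction in [NTV26], and [KS06] already showed that finding a dominating pair is as hard as triangle detection. The property needed for robust algorithms is that triangle-free inputs give AT-free graphs.

**Lemma 4.10.** *Given $G$, one can build in $O(n^2)$ time a connected graph $G'$ on $3n+4$ vertices with the following properties. If $G$ is triangle-free, then $G'$ is AT-free. Otherwise, $G'$ has an AT and has no dominating pair.*

*Proof.* Take three cliques $X,Y,Z$, with vertices $x_a,y_a,z_a$ for $a\in V$. Join $x_a$ to $y_b$ if $ab\in E$. Join $z_c$ to $x_a$ and $y_a$ if $ac\notin E$, including when $a=c$. Add a vertex $u'$ complete to $X$, with a pendant neighbor $u$. Add a vertex $v'$ complete to $Y$, with a pendant neighbor $v$.

Let $G$ be triangle-free, and consider an independent triple of $G'$. If it has two vertices in $X\cup\{u,u'\}$, they are $u$ and some $x_a$, and $x_a$ separates. The case of $Y\cup\{v,v'\}$ is symmetric. Otherwise, the triple has one vertex in each of these two sets and one vertex $z_c$. Then $z_c$ separates, since an edge $x_ay_b$ in $G'_{z_c}$ would give a triangle $abc$.

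Now let $abc$ be a triangle. The path $u\,u'x_ay_bv'v$ avoids $N[z_c]$. Together with the paths $u\,u'x_cz_c$ and $v\,v'y_cz_c$, it shows that $\{u,v,z_c\}$ is an AT.

A shortest path with no endpoint in $\{u,u'\}$ contains neither vertex, so it does not dominate $u$. A dominating pair would thus have one vertex in $\{u,u'\}$ and, by symmetry, one in $\{v,v'\}$. But the first path above joins any two such vertices without dominating $z_c$. ∎

*Proof of Theorem 1.3.* By Lemma 4.10, a robust algorithm returns a dominating pair of $G'$ exactly when $G$ is triangle-free. This proves the first statement. The lemma also reduces triangle detection to AT-free recognition, and Main Theorem 1 gives the converse.

Finally, recognition gives a robust algorithm. We test whether the input is AT-free, and if it is, we run the linear-time algorithm of [COS99]. ∎
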